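\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lf}{\mathfrak l}
\newcommand{\f}{\mathfrak f}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\uf}{\mathfrak u}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\K}{\mathrm K}
\newcommand{\bz}{{\bar0}}
\newcommand{\bo}{{\bar1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\sdim}{\underline{\dim}\,}

\begin{document}
\title[Whittaker modules and lower bounds]{Whittaker modules and the dimensional lower bounds for basic Lie superalgebras}
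\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B50. Secondary 17B35}

\begin{abstract}
In this paper we give a short proof of a theorem of Zeng and Shu: if the complex finite $W$-superalgebras have one- or two-dimensional representations, then the super Kac--Weisfeiler bounds are attained for $p\gg0$. The proof reduces a single Whittaker module modulo $p$. It needs neither the structure theory of finite $W$-superalgebras nor a case-by-case study of Levi subalgebras, and for a given $p$-character it uses only the $W$-superalgebra of the nilpotent part. We also show that in type $D(2,1;a)$ the parameter must lie in the prime field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{}
For the Lie algebra of a reductive group in characteristic $p$, Premet \cite{P1} proved the Kac--Weisfeiler conjecture, which bounds from below the dimensions of modules with a given $p$-character. In \cite{P3} he showed that the bound is attained for $p\gg0$ when the corresponding complex finite $W$-algebra has a one-dimensional representation. Premet and Topley \cite{PT} later proved that it is always attained under the standard hypotheses. These proofs, like the recent study of minimal modules in \cite{GTW}, pass through finite $W$-algebras in characteristic $p$.

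\subsection{}\label{intro-setup}
Let $\g_\C$ be a basic Lie superalgebra, that is, one of
$$\mathfrak{gl}(m|n),\quad \mathfrak{sl}(m|n)\ (m\ne n),\quad \mathfrak{osp}(m|2n),\quad D(2,1;a),\quad F(4),\quad G(3),$$
with $a$ algebraic. Let $\g$ be its reduction to $\kk=\overline{\F}_p$. In type $D(2,1;a)$ we assume, except in \S\ref{sec5}, that
\begin{equation}\label{star}
\text{the reduction $\bar a$ of $a$ lies in $\F_p$.}
\end{equation}
This is automatic for rational $a$. We identify $x\in\g_\bz$ with the $p$-character $(x,\cdot)$ by means of the invariant form, and put $d_i(x)=\dim\g_i-\dim\g_i^x$ for $i=0,1$ (read as parities). Wang and Zhao \cite{WZ} proved that the dimension of every $U_x(\g)$-module is divisible by $p^{d_0(x)/2}2^{\lceil d_1(x)/2\rceil}$. Zeng and Shu related the sharpness of this bound to the following conjecture on the finite $W$-superalgebra $U(\g_\C,e)$ of a nilpotent $e\in(\g_\C)_\bz$.

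\begin{conj}[{\cite[Conjecture 0.3]{ZS2}}]\label{conj}
The algebra $U(\g_\C,e)$ has a representation of dimension $1$ if $d_1(e)$ is even, and of dimension $2$ if $d_1(e)$ is odd.
\end{conj}

It is known in type $A$ \cite{ZS2,YZ} and for minimal $e$ \cite{ZS3}. The main result of \cite{ZS2} is the following theorem, where the conjecture is assumed for all basic Lie superalgebras.

\begin{theorem}[{\cite[Theorem 0.4]{ZS2}}]\label{main}
Suppose that Conjecture~\ref{conj} holds for $\g_\C$. Then for $p\gg0$ and every $x\in\g_\bz$, the algebra $U_x(\g)$ has an irreducible module of dimension $p^{d_0(x)/2}2^{\lceil d_1(x)/2\rceil}$.
\end{theorem}

Condition \eqref{star} is not stated in \cite{WZ} or \cite{ZS2}, but it cannot be omitted. We show in Proposition~\ref{counter} that the conclusion of Theorem~\ref{main} is false whenever \eqref{star} fails.

\subsection{}
The purpose of this paper is to give a short proof of Theorem~\ref{main}. We prove a sharper statement, which also contains \cite[Theorem 0.5]{ZS2}, the case of nilpotent $x$.

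\begin{theorem}\label{local}
Let $e$ be an even nilpotent element of the Chevalley form of $\g_\C$, and let $V$ be a nonzero finite-dimensional $U(\g_\C,e)$-module. Then the following hold for $p\gg0$ and all $x\in\g_\bz$ whose nilpotent part is conjugate to the reduction of $e$.
\begin{itemize}
\item[(1)] $U_x(\g)$ has a nonzero module of dimension at most
$$p^{d_0(x)/2}\,2^{\lfloor d_1(x)/2\rfloor}\dim V.$$
\item[(2)] If $V$ is as in Conjecture~\ref{conj}, then $U_x(\g)$ has an irreducible module of dimension $p^{d_0(x)/2}2^{\lceil d_1(x)/2\rceil}$.
\end{itemize}
\end{theorem}

\subsection{}
The proof in \cite{ZS2} has two long parts. The first starts from the PBW theorem and the presentation of $U(\g_\C,e)$ in \cite{ZS1}. It describes the $W$-superalgebra over $\kk$ through a transition subalgebra, and transports equations for small representations separately in each parity. We replace this part by Proposition~\ref{reduction}, which reduces the Whittaker module attached to $V$ and bounds the dimension of a simple quotient. No $W$-superalgebra over $\kk$ occurs.

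The second part splits a Levi subalgebra into basic summands, studies tensor products of modules of types $M$ and $Q$, and checks type by type that at most one summand has odd $d_1$. We replace it by Proposition~\ref{top}: the top graded component of a small module for $\g$ is a small module for the Levi subalgebra.

The remaining tools are known, and we include their short proofs. Lemma~\ref{skr} is Skryabin's argument from the appendix to \cite{P2}; super versions appear in \cite{WZ,ZS1}. The results of \S\ref{sec2} are due to Wang and Zhao \cite{WZ}, following \cite{KW,FP}, and the use of successive reflections there goes back to \cite{R,FP} (see also \cite{Z}). We reprove them to show where \eqref{star} enters. Lemma~\ref{degen} is Premet's contraction argument \cite[Theorem 2.2]{P3}, also used in \cite{ZS2}; for the closedness step compare \cite{PS,Z}. Reduction of modules modulo $p$ is used alongside modular $W$-algebras in \cite{P4}. Proposition~\ref{top} is an elementary modular counterpart of taking highest weight spaces for $W$-algebras, as in \cite{BGK,L}.

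\subsection{}
In \S\ref{sec1} we fix notation and prove Skryabin's lemma, and in \S\ref{sec2} we derive the lower bound. Nilpotent $p$-characters are treated in \S\ref{sec3}. In \S\ref{sec4} we pass to arbitrary $p$-characters and prove Theorems~\ref{local} and~\ref{main}. The last section explains condition \eqref{star}, and is not needed for the proofs.

\subsection{}
All spaces and modules are $\Z_2$-graded. We write $\sdim\mathfrak a=(\dim\mathfrak a_\bz,\dim\mathfrak a_\bo)$, and $\dim\mathfrak a$ for the sum of the two entries. The symbols $\lfloor\ \rfloor$ and $\lceil\ \rceil$ denote floor and ceiling; their roles are reversed in \cite{WZ,ZS2}. By $p\gg0$ we mean that $p$ exceeds a bound depending only on $\g_\C$ and, where they occur, on $e$ and $V$.

\section{Basic Lie superalgebras and Whittaker vectors}\label{sec1}

\subsection{Reduction to prime characteristic}
Let $\g_R$ be the Chevalley form of $\g_\C$ \cite{FG,Ga}. Here $R$ is obtained from $\Z$, or from $\Z[a]$ in type $D(2,1;a)$, by inverting a sufficiently divisible integer. Then $\g=\g_R\otimes_R\kk$ for a homomorphism $R\to\kk$, whose image is $\F_p$ by \eqref{star}. We always take $p\gg0$.

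The split reductive group $G$ with Lie algebra $\g_\bz$ acts on $\g$, preserving the $p$-map and a non-degenerate even invariant form $(\cdot,\cdot)$ defined over $R$. Let $T$ be the split maximal torus and $\h$ its Lie algebra. The root spaces $\g_\beta$ are one-dimensional, and even root vectors have $p$-th power $0$. Define $h_\beta\in\h$ by $(h_\beta,\cdot)=\beta$. If $\beta$ is odd and $\beta(h_\beta)\ne0$, then $2\beta$ is a root and $\g_{2\beta}=[\g_\beta,\g_\beta]$. Apart from these pairs, proportional roots are equal or opposite \cite[Chapter 1]{CW}. Put $\h_{\F_p}=\{H\in\h\mid H^{[p]}=H\}$. By \eqref{star},
\begin{equation}\label{toral}
(\h_{\F_p},\h_{\F_p})\subseteq\F_p,\qquad\text{and hence } h_\beta\in\h_{\F_p}\text{ for every root }\beta .
\end{equation}

For $x\in\g_\bz$, let $U_x(\g)$ be the quotient of $U(\g)$ by the central elements $b^p-b^{[p]}-(x,b)^p$ with $b\in\g_\bz$. We use the same notation for restricted subalgebras. Every simple $\g$-module is a module over some $U_x(\g)$, and reduced enveloping superalgebras are Frobenius algebras \cite[\S2]{WZ}.

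For a superspace $\mathfrak a$ put $q(\mathfrak a)=p^{\dim\mathfrak a_\bz}2^{\dim\mathfrak a_\bo}$. Let $\mu(x)$ be the least dimension of a nonzero $U_x(\g)$-module, and set
$$\delta(x)=p^{d_0(x)/2}\,2^{\lfloor d_1(x)/2\rfloor},\qquad \nu(x)=\mu(x)/\delta(x).$$
These functions are constant on $G$-orbits. The goal is to show that $\nu(x)$ is $1$ for even $d_1(x)$ and $2$ for odd $d_1(x)$.

\subsection{Standard forms of $p$-characters}\label{standard}
A cocharacter $z$ of $T$ grades $\g$. We call its weights \emph{$z$-degrees}, and write $\g=\uf^-\oplus\lf\oplus\uf$ for the parts of negative, zero and positive $z$-degree. Only finitely many Levi subalgebras $\lf$ arise, and we fix one $z$ for each, with $z=0$ for $\lf=\g$.

For each nilpotent orbit in $(\lf_\C)_\bz$, fix a representative $e\in\lf_R$ lying in an $\mathfrak{sl}_2$-triple of $\lf_\C$ whose Dynkin cocharacter $\gamma$ has values in $T$. This gives a finite list of \emph{standard triples} $(z,e,\gamma)$. We write $e$ also for its reduction, put $\chi=(e,\cdot)$, and let $\g=\bigoplus_i\g(i)$ be the grading by $\gamma$. For $p\gg0$ the following hold.
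\begin{itemize}
\item[(a)] Every element of $\g_\bz$ is conjugate to one with Jordan decomposition $s+e$, where $(z,e,\gamma)$ is standard, $s\in\h$ and $\g^s=\lf$.
\item[(b)] We have $e\in\g(2)$. The map $\ad e\colon\g(i)\to\g(i+2)$ is injective for $i\le-1$ and surjective for $i\ge-1$. Also $\g(pi)=0$ for $i\neq0$.
\end{itemize}
Indeed, (b) is inherited from characteristic zero. For (a), conjugate the semisimple part $s$ into $\h$. Any set of roots has the same rank modulo $p$ as over $\mathbb Q$, so the roots vanishing on $s$ are those of some $\lf$. Finally, the nilpotent orbits in $\lf_\bz$ are the reductions of the complex ones (see \cite[\S4]{J} or \cite[\S2.2]{PT}).

Let $\f$ be $\g$ or $\lf$. By (b), the form $\langle b,b'\rangle=\chi([b,b'])$ is non-degenerate on $\f(-1)$, and
$$\sdim\f-\sdim\f^e=2\,\sdim\f(\le-2)+\sdim\f(-1).$$
An \emph{admissible} subalgebra of $\f$ is the sum $\m$ of $\f(\le-2)$ and a maximal isotropic subspace of $\f(-1)$. The function $\chi$ is a character of $\m$.

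If $\m_\lf$ is admissible in $\lf$, then $\m=\g(\le-2)+\uf(-1)+\m_\lf$ is admissible in $\g$, is $z$-graded, and satisfies $\m\cap\lf=\m_\lf$. Since $\g^{s+e}=\lf^e$ and $\sdim\g(-1)=\sdim\lf(-1)+2\,\sdim\uf(-1)$, we get
\begin{gather}
\delta(e)=q(\m),\qquad \delta(s+e)=q(\uf)\,q(\m_\lf),\label{delta}\\
d_1(s+e)\equiv\dim\lf(-1)_\bo\equiv d_1(e)\pmod 2.\label{parity}
\end{gather}

\subsection{Skryabin's lemma}\label{skrsec}
In this subsection the ground field is $\C$ or $\kk$. Let $\m$ be admissible in $\f$, with a homogeneous basis $x_1,\dots,x_r$, where $x_i\in\f(-n_i)$. Since $\ad e$ is injective on $\m$, there are $y_i\in\f(n_i-2)$, of the same parity as $x_i$, such that $\chi([x_i,y_j])=\delta_{ij}$.

Let $I=(I_1,\dots,I_r)$ run over tuples of non-negative integers with $I_i\le1$ for odd $x_i$. Over $\kk$ we require in addition that all $I_i<p$. Put
$$X^I=\prod_i\big(x_i-\chi(x_i)\big)^{I_i},\quad y^I=\prod_i y_i^{I_i},\quad |I|=\sum_i I_i,\quad \|I\|=\sum_i n_iI_i,$$
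with products in increasing order of $i$. Give $\f(i)$ the \emph{Kazhdan degree} $i+2$, and let $\K_d\subseteq U(\f)$ be the span of the products of Kazhdan degree at most $d$. A commutator lowers this degree by $2$, and $y^I\in\K_{\|I\|}$.

\begin{lemma}\label{skr}
Let $M$ be an $\f$-module over $\C$, or a $U_e(\f)$-module over $\kk$. Put
\begin{gather*}
M^\m=\{v\in M\mid bv=\chi(b)v\text{ for all }b\in\m\},\\
M_d=\{w\in M\mid X^Iw=0\text{ whenever }\|I\|>d\}.
\end{gather*}
Then each $y^I$ is injective on $M^\m$, and
$$\K_dM^\m=M_d=\bigoplus_{\|I\|\le d}y^IM^\m\qquad(d\in\Z).$$
In particular, over $\kk$ we have $M=\bigoplus_Iy^IM^\m$ and $\dim M=q(\m)\dim M^\m$.
\end{lemma}

\begin{proof}
Over $\kk$, each even $x_i$ satisfies $(x_i-\chi(x_i))^p=x_i^{[p]}=0$ on $M$, by (b). So the monomials $X^I$ excluded by the condition $I_i<p$ act as zero. Let $v\in M^\m$.

(1) If a product $b_1\cdots b_n$ of homogeneous elements has Kazhdan degree at most $0$, then
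\begin{equation}\label{eval}
b_1\cdots b_nv=\chi(b_1)\cdots\chi(b_n)v .
\end{equation}
The right side is zero when the degree is negative. To prove \eqref{eval}, use induction on $n$. Some $b_j$ lies in $\f(\le-2)$; move it to the right end. The commutator terms are shorter and have negative degree, so they vanish. Now $b_j$ acts by $\chi(b_j)$. If this scalar is nonzero, then $b_j$ is even of Kazhdan degree $0$, and induction applies to the remaining product.

(2) For $u\in U(\f)$ we have $X^Iuv=\big((\ad x)^Iu\big)v$, where $(\ad x)^I=\prod_i(\ad x_i)^{I_i}$. This operator lowers the Kazhdan degree by $\|I\|$, so (1) gives $\K_dM^\m\subseteq M_d$.

Order the tuples totally: first by increasing $\|I\|$, then by decreasing $|I|$, then arbitrarily. We claim that
\begin{equation}\label{tri}
X^Jy^Iv=0\quad(J>I),\qquad X^Iy^Iv=c_Iv,\quad c_I=\pm\textstyle\prod_iI_i!\ne0 .
\end{equation}
We may assume that $\|J\|=\|I\|$ and $|J|\le|I|$. Expand $(\ad x)^Jy^I$ by the Leibniz rule and apply \eqref{eval}. Since $\chi(y_i)=0$, a term survives only if each of the $|I|$ factors of $y^I$ receives a derivation. Then $|J|=|I|$ and each factor receives exactly one. Now $\chi([x_i,y_j])=\delta_{ij}$ gives \eqref{tri}.

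(3) If $\sum_Iy^Iv_I=0$ with $v_I\in M^\m$, apply $X^I$ for the greatest $I$ with $v_I\neq0$. This contradicts \eqref{tri}, so the sum is direct and each $y^I$ is injective on $M^\m$.

Let $0\ne w\in M_d$, and take the greatest $I$ with $v:=X^Iw\ne0$. The map $b\mapsto b-\chi(b)$ extends to an automorphism of $U(\m)$. By the PBW theorem, $(x_i-\chi(x_i))X^I$ is therefore a combination of monomials $X^J$ with $\|J\|=\|I\|+n_i$. Hence $v\in M^\m$. By \eqref{tri}, $w-c_I^{-1}y^Iv$ is killed by $X^J$ for all $J\ge I$. Induction on $I$ gives $M_d\subseteq\sum_{\|I\|\le d}y^IM^\m\subseteq\K_dM^\m$.
\end{proof}

\subsection{Finite $W$-superalgebras}\label{Wsec}
Over $\C$, let $\m$ be any admissible subalgebra of $\g_\C$. Put $Q=U(\g_\C)\otimes_{U(\m)}\C_\chi$, with generator $1_\chi$. By definition $U(\g_\C,e)=(\operatorname{End}_{\g_\C}Q)^{\mathrm{op}}$. Evaluation at $1_\chi$ identifies this algebra with $Q^\m$, acting on $Q$ from the right by $(u1_\chi)(u'1_\chi)=uu'1_\chi$. The normalization of the form is immaterial, because $\gamma$ rescales $\chi$ and preserves $\m$.

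Since $Q=\bigcup_d\K_d1_\chi$, Lemma~\ref{skr} shows that $Q$ is a free right $U(\g_\C,e)$-module with basis $\{y^I1_\chi\}$, and that
\begin{equation}\label{bQ}
b1_\chi\in\sum_{\|I\|\le i+2}y^I1_\chi\cdot U(\g_\C,e)\qquad\text{for }b\in\g_\C(i).
\end{equation}
This is all we shall use about finite $W$-superalgebras.

\section{Parabolic induction and the lower bounds}\label{sec2}

Let $x=s+e$ be as in \S\ref{standard}(a). Write $\mu_\lf(x)$ for the least dimension of a nonzero $U_x(\lf)$-module.

\subsection{Reduction to a Levi subalgebra}

\begin{lemma}\label{levi}
We have $\mu(s+e)=q(\uf)\,\mu_\lf(e)$.
\end{lemma}

\begin{proof}
(1) Write $s=\sum_ia_iH_i$, where the $H_i\in\h_{\F_p}$ are central in $\lf$, and choose $t_i\in\kk$ with $t_i^p-t_i=a_i^p$. Then $\psi=(\sum_it_iH_i,\cdot)$ is a character of $\lf$. The identity $\psi(b)^p-\psi(b^{[p]})=(s,b)^p$ holds for $b\in\h_{\F_p}$ by \eqref{toral}, and trivially for even root vectors. So $\psi$ is a one-dimensional $U_s(\lf)$-module. Tensoring with $\pm\psi$ gives $\mu_\lf(x)=\mu_\lf(e)$.

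(2) The $p$-character $x$ vanishes on $\uf$ and $\uf^-$. Induction from $\lf\oplus\uf$ gives $\mu(x)\le q(\uf)\mu_\lf(x)$.

(3) Conversely, let $L\ne0$ be a finite-dimensional $U_x(\g)$-module. The algebra $U_0(\uf)$ is local, so $L^\uf\ne0$. Take a simple $\lf$-submodule $N\subseteq L^\uf$. It suffices to prove that the action map $U_0(\uf^-)\otimes N\to L$ is injective.

Choose a generic real cocharacter $\omega$ of $T$ close to $\gamma$. For real $t$, let $\n_t$ be the sum of the root spaces $\g_\beta$ with $\langle\beta,\omega+tz\rangle>0$. The subalgebra $\n_t\cap\lf$ is independent of $t$ and contains $e$, so the $p$-character $x$ vanishes on it. Hence it kills some nonzero $\h$-weight vector $v_0\in N$, and then $\n_tv_0=0$ for large $t$. As $t$ decreases, each root of $\uf$ changes sign exactly once, and only proportional roots do so together.

Consider the moment when a root $\beta$ of $\uf$ changes sign, where $\beta/2$ is not a root. Suppose that $v\ne0$ has weight $\lambda$ and is killed by $\n_t$ just before this moment. Choose $E\in\g_\beta$ and $F\in\g_{-\beta}$ with $[E,F]=h_\beta$. Put $\ell=\lambda(h_\beta)$ and $\kappa=\beta(h_\beta)\in\F_p$. Then $EF^jv=c_jF^{j-1}v$, where
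\begin{equation}\label{cj}
\begin{aligned}
&c_j=j\big(\ell-(j-1)\kappa/2\big)&&\text{if $\beta$ is even,}\\
&c_{2i}=-i\kappa,\quad c_{2i+1}=\ell-i\kappa&&\text{if $\beta$ is odd.}
\end{aligned}
\end{equation}
Let $k_\beta$ be $p$, $2$ or $2p$ according as $\beta$ is even, odd with $\kappa=0$, or odd with $\kappa\ne0$. Then $F^{k_\beta}$ acts as zero on $L$. By \eqref{toral} we have $\ell^p-\ell=\beta(s)^p\ne0$, so $\ell\notin\F_p$. Hence
\begin{equation}\label{nonzero}
c_j\ne0\qquad\text{for }1\le j<k_\beta .
\end{equation}
Thus $F^{k_\beta-1}v\ne0$. This vector is killed by $F$ and by $\g_{-2\beta}$. It is also killed by the root spaces that are positive at this moment, because their sum kills $v$ and is normalized by $F$. So it is killed by $\n_t$ just after this moment, and we can continue.

In the end we obtain $Yv_0\ne0$, where $Y\in U_0(\uf^-)$ is the product of all the $F^{k_\beta-1}$. By the PBW theorem, $Y$ spans the component of lowest $z$-degree in $U_0(\uf^-)$. In particular $\kk Y$ is stable under $\ad\lf$. So the kernel of $Y$ on $N$ is a proper $\lf$-submodule, hence zero. Since $U_0(\uf^-)$ is a local Frobenius algebra, its socle is $\kk Y$. The action map is therefore injective on the socle $Y\otimes N$, and so it is injective.
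\end{proof}

\subsection{The lower bounds}

\begin{prop}\label{lower}
For all $x\in\g_\bz$ we have $\nu(x)\ge1$, and $\nu(x)\ge2$ if $d_1(x)$ is odd.
\end{prop}

\begin{proof}
Take $x=s+e$. By Lemmas~\ref{skr} and~\ref{levi} and \eqref{delta}, we have $\nu(x)=\dim N^{\m_\lf}$ for some nonzero $U_e(\lf)$-module $N$. If $d_1(x)$ is odd, then by \eqref{parity} there is $\theta\in\lf(-1)_\bo$ orthogonal to $\m_\lf\cap\lf(-1)$ with $\langle\theta,\theta\rangle\ne0$. It preserves $N^{\m_\lf}$, where its square acts by $\frac12\langle\theta,\theta\rangle$. So both the even and the odd part of $N^{\m_\lf}$ are nonzero.
\end{proof}

\section{Transition from the complex field to nilpotent $p$-characters}\label{sec3}

In this section $(0,e,\gamma)$ is a standard triple.

\subsection{Reduction of a Whittaker module}

\begin{prop}\label{reduction}
Let $V$ be a nonzero finite-dimensional $U(\g_\C,e)$-module. For $p\gg0$ there is $w\in\g(\le1)_\bz$ with $\mu(e+w)\le\delta(e)\dim V$.
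\end{prop}

\begin{proof}
(1) Put $M=Q\otimes_{U(\g_\C,e)}V$, and identify $V$ with $1_\chi\otimes V\subseteq M^\m$. Fix a homogeneous basis $\{v_j\}$ of $V$. By \S\ref{Wsec}, the vectors $y^Iv_j$ form a basis of $M$, and each Chevalley basis element $b\in\g_\C(i)$ satisfies
\begin{equation}\label{rel}
bv_j\in\sum_{\|I\|\le i+2}y^IV .
\end{equation}
These are finitely many relations. Let $A\subseteq\C$ be a finitely generated $R$-algebra containing their coefficients and the coordinates of the $y_i$. Put $V_A=\sum_jAv_j$ and $M_A=U(\g_A)V_A$.

Filter $M_A$ by the submodules $\K_dV_A$, with $\K_d$ now taken in $U(\g_A)$. They vanish for $d<0$ by \eqref{eval}. The module $\gr M_A$ is generated by $V_A$ over the supercommutative algebra $\gr U(\g_A)$. By \eqref{rel}, the symbol of each $b$ maps $V_A$ into the span of the symbols of the $y^Iv_j$. By supercommutativity this span is a submodule, so it is all of $\gr M_A$. Hence
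\begin{equation}\label{lattice}
\K_dV_A=\bigoplus_{\|I\|\le d}\ \bigoplus_jA\,y^Iv_j .
\end{equation}
In particular, $M_A$ is a nonzero free $A$-module.

(2) There is $0\ne\rho\in R$ such that every homomorphism $R\to\kk$ not killing $\rho$ extends to $A$ \cite[Proposition 5.23]{AM}. As $\rho$ is algebraic, it divides a nonzero integer. So the given map $R\to\kk$ extends to $A$ for $p\gg0$.

The $\g$-module $M_A\otimes_A\kk$ is nonzero and finitely generated. Let $L$ be a simple quotient, with $p$-character $\eta$. The image $\bar V$ of $V_A\otimes_A\kk$ generates $L$, and so is nonzero. If $b\in\g(i)_\bz$ with $i\le-2$, then $b^{[p]}=0$ and $b$ acts on $\bar V$ by $\chi(b)$. So $\eta$ and $\chi$ agree on $\g(\le-2)_\bz$, which means that $\eta=(e+w,\cdot)$ with $w\in\g(\le1)_\bz$.

(3) By \eqref{lattice}, $\K_d\bar V$ is spanned by the $y^I\bar V$ with $\|I\|\le d$. For even $y_i$ we have $y_i^p=y_i^{[p]}+\eta(y_i)^p$ on $L$. The left side has Kazhdan degree $pn_i$. The right side has smaller degree, since $y_i^{[p]}\in\g(p(n_i-2))$. By induction on $d$, the module $L$ is spanned by the $y^I\bar V$ with all $I_i<p$. There are $\delta(e)$ such tuples $I$, so $\dim L\le\delta(e)\dim V$.
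\end{proof}

\subsection{Contraction of the $p$-character}

\begin{lemma}\label{degen}
For every $w\in\g(\le1)_\bz$ we have $\mu(e)\le\mu(e+w)$.
\end{lemma}

\begin{proof}
Let $n=\mu(e+w)$ and $\Xi=\{x\in\g_\bz\mid\mu(x)\le n\}$. This set is $G$-stable.

It is also closed. Indeed, the PBW basis identifies all the $U_x(\g)$ with one superspace, on which left multiplication by $\g$ depends polynomially on $x$. The pairs $(x,J)$, with $J$ a proper left ideal of $U_x(\g)$ of codimension at most $n$, form a closed subset of the product of $\g_\bz$ with a finite union of products of Grassmannians. Its projection to $\g_\bz$ is closed and equals $\Xi$.

Finally, $\Xi$ is stable under $\kk^\times$. Let $s+e'$ be in standard form, with cocharacter $\gamma'$, and let $t\in\kk^\times$. Then $\gamma'(t^{-1/2})$ conjugates $t(s+e')$ to $ts+e'$, and $\mu(ts+e')=\mu(s+e')$ by Lemma~\ref{levi}.

Write $w=\sum_{i\le1}w_i$ with $w_i\in\g(i)$. For all $t\ne0$, the set $\Xi$ now contains
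$$t^2\Ad\gamma(t)^{-1}(e+w)=e+\sum_{i\le1}t^{2-i}w_i .$$
Being closed, it contains the value $e$ at $t=0$.
\end{proof}

\section{Minimal-dimensional representations for arbitrary $p$-characters}\label{sec4}

\subsection{Passing to the top component}
The next result does not depend on Conjecture~\ref{conj}.

\begin{prop}\label{top}
For $s+e$ as in \S\ref{standard}(a), we have $\nu(s+e)\le\nu(e)$.
\end{prop}

\begin{proof}
Since $e$ has $z$-degree $0$, the algebra $U=U_e(\g)$ is graded by $z$-degree. Let $L=Uv$ be a simple module of dimension $\mu(e)$, with $v$ homogeneous for the parity, and filter it by the subspaces $U_{\le j}v$. The associated graded space is a $z$-graded $U$-module of the same dimension. So we may assume that $L$ is $z$-graded.

Take the $z$-graded admissible subalgebra $\m$ of \S\ref{standard}. Choose $x_i$ and $y_i$ homogeneous of opposite $z$-degrees. Then $L^\m$ is $z$-graded, and Lemma~\ref{skr} and \eqref{delta} give
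$$L=\bigoplus_Iy^IL^\m,\qquad\dim L^\m=\nu(e).$$

The component $N$ of highest $z$-degree in $L$ is a nonzero $U_e(\lf)$-module. A subspace $y^IL^\m$ contributes to $N$ only if $I_i$ is maximal for each $y_i$ of positive $z$-degree, and zero for each $y_i$ of negative $z$-degree. The remaining indices are those with $x_i\in\m_\lf$. Hence $\dim N\le q(\m_\lf)\nu(e)$. By Lemma~\ref{levi} and \eqref{delta},
\[\mu(s+e)\le q(\uf)\dim N\le\delta(s+e)\,\nu(e).\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{local}}
After conjugation we may assume that $e$, with its Dynkin grading, comes from a standard triple $(0,e,\gamma)$. For $p\gg0$ this does not change the orbit of the reduction of $e$. We may also assume that $x=s+e'$ is in standard form, with $e'$ conjugate to $e$. Proposition~\ref{top}, Lemma~\ref{degen} and Proposition~\ref{reduction} give
$$\nu(x)\le\nu(e')=\nu(e)\le\dim V,$$
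which is (1).

By \eqref{parity}, $d_1(x)$ and $d_1(e)$ have the same parity. If $V$ is as in Conjecture~\ref{conj}, then Proposition~\ref{lower} gives $\nu(x)\ge\dim V$. Hence $\mu(x)=p^{d_0(x)/2}2^{\lceil d_1(x)/2\rceil}$. A nonzero module of least dimension is irreducible, which proves (2).\qed

\subsection{Proof of Theorem~\ref{main}}
For $p\gg0$, every nilpotent element of $\g_\bz$ is conjugate to the reduction of $e$ for one of the finitely many standard triples $(0,e,\gamma)$. Apply Theorem~\ref{local}(2) to each of them.\qed

\section{The condition on the parameter in type $D(2,1;a)$}\label{sec5}

We finally show that \eqref{star} is necessary. By Chebotarev's theorem, every irrational algebraic number has reductions outside $\F_p$ for infinitely many $p$, so taking $p\gg0$ does not avoid the problem.

\begin{prop}\label{counter}
Let $p>3$ and $\g=D(2,1;\bar a)$ with $\bar a\in\kk\setminus\F_p$. Then there is $x\in\h$ such that $p^{d_0(x)/2}2^{\lceil d_1(x)/2\rceil}\le8p^3$, while $\mu(x)\ge16p^3$.
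\end{prop}

\begin{proof}
Let $h_1,h_2,h_3\in\h_{\F_p}$ be the coroots of $\g_\bz=\mathfrak{sl}_2^{\oplus3}$, and use the coordinates $\lambda_i=\lambda(h_i)$ on $\h^*$. Put $(\sigma_1,\sigma_2,\sigma_3)=(-1-\bar a,1,\bar a)$, and normalize the form so that $h_\beta=\sum_i\beta_i\sigma_ih_i$. The odd roots are $(\pm1,\pm1,\pm1)$. For an odd root $\beta$, consider the planes
$$P_\beta=\Big\{\sum\nolimits_i\beta_i\sigma_i\lambda_i=0\Big\},\qquad P'_\beta=\Big\{\sum\nolimits_i\beta_i\sigma_i^p\lambda_i=0\Big\}.$$
They are distinct because $\bar a^p\ne\bar a$.

The map $\wp(\lambda)=(\lambda_i^p-\lambda_i)_i$ is finite, so each $\wp(P_\beta)$ is an irreducible closed surface. We claim that
\begin{equation}\label{surfaces}
\wp(P_\beta)\ne P'_\alpha\qquad\text{for all odd roots }\alpha,\beta .
\end{equation}
Otherwise $(\sum_i\alpha_i\sigma_i\lambda_i)^p=\sum_i\alpha_i\sigma_i^p\lambda_i$ for all $\lambda\in P_\beta$. Rescaling $\lambda$ shows that both sides vanish. Then $P_\alpha=P_\beta=P'_\alpha$, a contradiction.

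Fix $\alpha$. By \eqref{surfaces}, there is $\zeta\in P'_\alpha$ with nonzero coordinates which lies on no $\wp(P_\beta)$. Define $x\in\h$ by $(x,h_i)^p=\zeta_i$. Then $\alpha(x)=0$, so $d_0(x)\le6$ and $d_1(x)\le6$. This is the first inequality.

Every weight $\lambda$ of a $U_x(\g)$-module satisfies $\wp(\lambda)=\zeta$. Hence $\lambda_i\notin\F_p$ for all $i$, and $\lambda(h_\beta)\ne0$ for all odd $\beta$. In \eqref{cj} we thus have $c_1\ne0$ for the odd roots, which are all isotropic, and $c_j=2\sigma_ij(\pm\lambda_i-j+1)\ne0$ for the even roots and $1\le j<p$. So \eqref{nonzero} holds for every root.

Step (3) of the proof of Lemma~\ref{levi} used \eqref{star} and the equality $\g^s=\lf$ only to obtain \eqref{nonzero}. We may therefore apply it with $z$ regular, $\lf=\h$ and $e=0$. It gives $\mu(x)\ge q(\uf)=16p^3$.
\end{proof}

\begin{rem}
The lower bound itself also needs \eqref{star}. Any $\lambda\in P_\beta$ is a character of the Levi subalgebra $\h\oplus\g_\beta\oplus\g_{-\beta}$, and induces a $\g$-module of dimension $8p^3$. If $\bar a\notin\F_p$ and $\lambda$ is generic, then by \eqref{surfaces} its $p$-character has $d_0=6$ and $d_1=8$, for which the predicted bound is $16p^3$.
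\end{rem}

\end{document}
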